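\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\prunez}{PRUNE$_0$}
\newcommand{\goal}{\mathrm{goal}}
\newcommand{\ev}{\varepsilon}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}[theorem]{LEMMA}
\newenvironment{proof}{\begin{quotation}\noindent PROOF:}{$\square$\end{quotation}}

\begin{document}

\title{Oldest request first: a short correctness proof\\
for the tree-style LTL tableau}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reynolds' tree-shaped tableau decides satisfiability in linear time temporal
logic (LTL) by examining each branch on its own. Its rules are simple, but it
takes work to show that its PRUNE rules never discard every successful branch.
Earlier proofs either analyse an infinite walk that jumps back up the tableau,
or construct an infinite ``greedy'' pre-model and cut segments out of it. We
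replace these arguments by one finite descent from the root: always head, by a
shortest route, for the eventuality that has waited longest. A branch chosen
in this way cannot be pruned. We give self-contained proofs of termination,
soundness and completeness, for all twenty-five rules and every order of
decomposition.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Satisfiability checking for LTL is a basic task in the analysis of
specifications, and tableaux are among the oldest methods for it
\cite{Wol85,Sch98}. The tableau of Reynolds \cite{Rey16a,Rey16b} is a plain
tree labelled by sets of formulas, in which a branch succeeds or fails without
reference to any other. It has led to sequential, parallel and SAT-based
reasoners \cite{BGMR16,MR17,GGMV24}.

The main theorem of \cite{Rey16a} says that the construction always stops, and
that a finished tableau has a successful branch exactly when the input formula
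is satisfiable, whatever choices were made in building it. The difficulty is
completeness. The PRUNE rules cross a branch for being repetitive, and they
may do so at a node whose label is satisfiable. So it is not enough to follow
an arbitrary model down the tree.

This paper gives a simpler proof of that theorem. We serve eventualities in
the order in which they were requested, each as quickly as possible. The LOOP
and PRUNE conditions together show that a pruned interval leaves the oldest
request waiting. The distance to its fulfilment then falls throughout the
interval. This is impossible, since the distance depends only on the label and
the two ends of the interval have the same label.

Section~\ref{sec:other} reviews earlier proofs. Sections~\ref{sec:synsem}
to~\ref{sec:rules} define the logic and the tableau, and
Section~\ref{sec:motiv} comments on them. Termination and soundness are proved
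in Section~\ref{sec:sound}, and completeness in Section~\ref{sec:complete}.
Section~\ref{sec:compare} has an example and a comparison, and
Section~\ref{sec:concl} concludes.

\section{Context and Summary of Earlier Proofs}
\label{sec:other}

\subsection{Jumping back}

Reynolds \cite{Rey16a,Rey16b} fixes a model and follows it down the tableau.
At a pruned leaf he jumps to an ancestor with the same label and carries on
along the model. If no tick is found, this walk is infinite. He selects a
highest jump among those that recur, and shows that the eventualities involved
end up fulfilled in positions that forbid that jump.

\subsection{Greedy pre-models}

The simplest earlier proof known to us is that of Geatti, Gigante, Montanari
and Reynolds \cite{GGMR18,GGMR21}, adapted to a further logic in \cite{GGL23}.
Models are represented by \emph{pre-models}, which are infinite sequences of
saturated sets of formulas. These are ordered lexicographically by the delays
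with which they fulfil their eventualities, and a minimal, or \emph{greedy},
pre-model is shown to exist. A branch is then extracted from it. If that
branch were pruned, the pre-model would have a segment whose removal leaves a
smaller pre-model.

\subsection{What is borrowed and what is new}

The tableau and the theorem are Reynolds'. Our termination and soundness
arguments are the usual ones, arranged to treat the connectives uniformly.
Following a model through the static rules, and fulfilling an eventuality
whenever the model allows it, is also taken from \cite{Rey16a}.

Giving priority to early requests is implicit in the order on pre-models
in \cite{GGMR18}, which is the closest earlier work. Attending to one
eventuality at a time, scheduling eventualities fairly, and fulfilling one
without repeating a context are familiar from the focus games of Lange and
Stirling \cite{LS01} and the sequent systems of Br\"unnler and Lange
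\cite{BL08}. Our contribution is the observation that a local rule of this
kind, oldest request first, already avoids both PRUNE rules in Reynolds'
unannotated tableau. No optimal infinite model is needed.

\section{Syntax and Semantics}
\label{sec:synsem}

Formulas are built from atoms and the constants $\top,\bot$ using
$\neg,X,F,G$ and $\wedge,\vee,\rightarrow,\leftrightarrow,U$. As in the full
system of \cite{Rey16a}, all of these are primitive. The minimal language
with just $\neg,\wedge,X,U$ is a special case. The length $|\alpha|$ counts
occurrences of atoms, constants and connectives.

A \emph{word} is an infinite sequence
$\sigma=\langle\sigma_0,\sigma_1,\dots\rangle$ of sets of atoms, and
$\sigma_{\geq i}$ is its suffix starting at $\sigma_i$. The classical
connectives have their usual meaning, and
\begin{center}
\begin{tabular}{lll}
$\sigma\models p$ & iff & $p\in\sigma_0$;\\
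$\sigma\models X\alpha$ & iff & $\sigma_{\geq 1}\models\alpha$;\\
$\sigma\models F\alpha$ & iff & $\sigma_{\geq i}\models\alpha$ for some $i\geq 0$;\\
$\sigma\models G\alpha$ & iff & $\sigma_{\geq i}\models\alpha$ for all $i\geq 0$;\\
$\sigma\models\alpha U\beta$ & iff & for some $i\geq 0$,
  $\sigma_{\geq i}\models\beta$ and $\sigma_{\geq j}\models\alpha$ for all $j<i$.
\end{tabular}
\end{center}
A set of formulas is true on $\sigma$ if all its members are. A formula or
set is \emph{satisfiable} if it is true on some word.

In \cite{Rey16a} formulas are evaluated on paths through finite transition
structures. Each such path determines a word, and each ultimately periodic
word comes from such a path. Our soundness proof produces an ultimately
periodic word and our completeness proof accepts any word, so the results hold
for that semantics too.

\section{General Shape of the Tableau}
\label{sec:tab}

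A tableau for $\phi$ is a tree in which each node $x$ has a set $\Gamma_x$ of
formulas as its label. We start with a root labelled $\{\phi\}$ and repeatedly
apply a rule to an unmarked leaf. The rule either gives the leaf children or
marks it with a tick or a cross. The tableau is \emph{finished} if every leaf
is marked, and \emph{successful} if some leaf is ticked.

We write $x<y$ if $x$ is a proper ancestor of $y$, and $(x,y]$ for the set of
nodes $z$ with $x<z\leq y$.

Atoms, negated atoms and formulas $X\alpha$ and $\neg X\alpha$ are
\emph{elementary}. A label, or its node, is \emph{poised} if it is non-empty,
has only elementary members, and contains no pair $\alpha,\neg\alpha$.

The \emph{eventualities} are the formulas of the following three forms, each
with its \emph{goal}:
\[
\goal(\alpha U\beta)=\beta,\qquad \goal(F\beta)=\beta,\qquad
\goal(\neg G\alpha)=\neg\alpha .
\]
If $\ev$ is an eventuality then $X\ev$ is an \emph{$X$-eventuality}. We say
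that $\ev$, or $X\ev$, is \emph{fulfilled in} $(x,y]$ if
$\goal(\ev)\in\Gamma_z$ for some $z\in(x,y]$.

\section{Rules}
\label{sec:rules}

There are twenty-one \emph{static} rules. EMPTY ticks a leaf whose label is
empty. CONTRADICTION crosses a leaf whose label contains a pair
$\alpha,\neg\alpha$. The other nineteen \emph{decompose} a non-elementary
formula $\theta\in\Gamma_x$. They give $x$ one child, labelled
$(\Gamma_x\setminus\{\theta\})\cup A$, for each \emph{alternative} $A$ of
$\theta$ in the tables below. If $\theta$ has no alternatives then $x$ is
crossed. Where several static rules apply, any one may be chosen.

\begin{center}
\begin{tabular}{|l|l||l|l|}
\hline
classical $\theta$ & alternatives & classical $\theta$ & alternatives\\
\hline
$\top$, $\neg\bot$ & one, the empty set & $\bot$, $\neg\top$ & none\\
$\alpha\wedge\beta$ & $\{\alpha,\beta\}$ &
  $\neg(\alpha\wedge\beta)$ & $\{\neg\alpha\}$, $\{\neg\beta\}$\\
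$\alpha\vee\beta$ & $\{\alpha\}$, $\{\beta\}$ &
  $\neg(\alpha\vee\beta)$ & $\{\neg\alpha,\neg\beta\}$\\
$\alpha\rightarrow\beta$ & $\{\neg\alpha\}$, $\{\beta\}$ &
  $\neg(\alpha\rightarrow\beta)$ & $\{\alpha,\neg\beta\}$\\
$\alpha\leftrightarrow\beta$ & $\{\alpha,\beta\}$, $\{\neg\alpha,\neg\beta\}$ &
  $\neg(\alpha\leftrightarrow\beta)$ & $\{\alpha,\neg\beta\}$, $\{\neg\alpha,\beta\}$\\
$\neg\neg\alpha$ & $\{\alpha\}$ & & \\
\hline
\end{tabular}

\medskip
\begin{tabular}{|l|l||l|l|}
\hline
temporal $\theta$ & alternatives & temporal $\theta$ & alternatives\\
\hline
$\alpha U\beta$ & $\{\beta\}$, $\{\alpha,X\theta\}$ &
  $\neg(\alpha U\beta)$ & $\{\neg\alpha,\neg\beta\}$, $\{\neg\beta,X\theta\}$\\
$F\beta$ & $\{\beta\}$, $\{X\theta\}$ &
  $\neg F\beta$ & $\{\neg\beta,X\theta\}$\\
$\neg G\alpha$ & $\{\neg\alpha\}$, $\{X\theta\}$ &
  $G\alpha$ & $\{\alpha,X\theta\}$\\
\hline
\end{tabular}
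\end{center}

Three facts can be read off the tables.
\begin{description}
\item[(S1)] $\theta$ is true on a word iff one of its alternatives is.
\item[(S2)] Each alternative of $\theta$ has at most two members, and each
member is shorter than $\theta$ or is $X\theta$.
\item[(S3)] The first alternative of an eventuality $\ev$ is
$\{\goal(\ev)\}$, and the second contains $X\ev$.
\end{description}

No static rule applies to a poised leaf $w$. There we use the first of the
following rules that applies.
\begin{description}
\item[{[LOOP]}] Tick $w$ if there is a poised $u<w$ such that
$\Gamma_u\supseteq\Gamma_w$ and every $X$-eventuality in $\Gamma_u$ is
fulfilled in $(u,w]$.
\item[{[PRUNE]}] Cross $w$ if there are $u<v<w$, all with the same label, such
that every $X$-eventuality in that label which is fulfilled in $(v,w]$ is also
fulfilled in $(u,v]$.
\item[{[\prunez]}] Cross $w$ if there is $v<w$ with the same label, that label
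contains an $X$-eventuality, and none of its $X$-eventualities is fulfilled in
$(v,w]$.
\item[{[TRANSITION]}] Give $w$ one child, labelled
$\{\alpha\mid X\alpha\in\Gamma_w\}\cup\{\neg\alpha\mid\neg X\alpha\in\Gamma_w\}$.
\end{description}

\section{Comments and Motivation}
\label{sec:motiv}

One detail of the definitions needs comment. In \cite{Rey16a}, $X\neg G\alpha$
is not listed among the $X$-eventualities. It has to be when $G$ is primitive.
Otherwise the unsatisfiable formula $G(p\wedge q)\wedge\neg Gp$ has a branch
which repeats the label $\{p,q,XG(p\wedge q),X\neg Gp\}$ and is ticked by
LOOP. The case was added in \cite{Rey16b}, and we have included it. Only
soundness depends on this: our other proofs work unchanged under either
definition.

The idea behind completeness is as follows. Suppose PRUNE applies to $u<v<w$.
The branch went on past $v$, so LOOP failed there. Hence something requested
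at $u$ is still waiting at $v$, and the \emph{oldest} request waiting at $v$
dates from $u$ or before. It was not fulfilled in $(u,v]$, so by the PRUNE
condition it is not fulfilled in $(v,w]$ either. Thus PRUNE only crosses
branches which return to a label while leaving the oldest request waiting. A
branch that heads for that request by a shortest route never does this.

\section{Proof of Correctness: Termination and Soundness}
\label{sec:sound}

\begin{theorem}[Reynolds]
\label{thm:main}
Let $\phi$ be an LTL formula.
\begin{enumerate}
\item Every construction of a tableau for $\phi$ terminates.
\item If some tableau for $\phi$ is successful, then $\phi$ is true on an
ultimately periodic word.
\item If $\phi$ is satisfiable, then every finished tableau for $\phi$ is
successful.
\end{enumerate}
The same holds if \prunez\ is omitted.
\end{theorem}

We prove the first two parts here and the third in the next section. None of
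the proofs needs \prunez\ to be applied.

\begin{lemma}[Termination]
Every construction of a tableau for $\phi$ terminates.
\end{lemma}

\begin{proof}
The formulas $\psi,\neg\psi,X\psi,X\neg\psi$, for $\psi$ a subformula of
$\phi$, form a finite set closed under the rules. So there are finitely many
possible labels. By (S2), each decomposition lowers the sum of $3^{|\theta|}$
over the non-elementary members $\theta$ of the label.

An endless construction would give an infinite branch, by K\"onig's lemma.
That branch would have infinitely many poised nodes, and so infinitely many
nodes $v_0<v_1<\cdots$ with one poised label $\Gamma$. Let $E_i$ be the set of
$X$-eventualities in $\Gamma$ fulfilled in $(v_0,v_i]$. These sets increase
within a finite set, so $E_i=E_{i+1}$ for some $i\geq 1$. Then
$v_0<v_i<v_{i+1}$ meet the PRUNE condition, and $v_{i+1}$ has no child. This
is a contradiction.
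\end{proof}

\begin{lemma}[Soundness]
If a tableau for $\phi$ has a ticked leaf, then $\phi$ is true on an
ultimately periodic word.
\end{lemma}

\begin{proof}
Cut the branch to the ticked leaf $w$ at its TRANSITION edges, giving
\emph{stages} $0,\dots,n$. Let $\Delta_i$ be the union of the labels in stage
$i$. If $w$ was ticked by EMPTY, put $\Delta_i=\emptyset$ for $i>n$. If it was
ticked by LOOP, the ancestor $u$ in that rule ends some stage $l<n$, and we
continue the sequence by repeating the block $\Delta_{l+1},\dots,\Delta_n$ for
ever. For all $i$ we have:
\begin{enumerate}
\item[(a)] $\Delta_i$ does not contain both an atom and its negation;
\item[(b)] each non-elementary $\theta\in\Delta_i$ has an alternative
contained in $\Delta_i$;
\item[(c)] if $X\alpha\in\Delta_i$ then $\alpha\in\Delta_{i+1}$, and if
$\neg X\alpha\in\Delta_i$ then $\neg\alpha\in\Delta_{i+1}$;
\item[(d)] if an eventuality $\ev$ is in $\Delta_i$ then
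$\goal(\ev)\in\Delta_j$ for some $j\geq i$.
\end{enumerate}
Indeed, the last label of a stage is poised or empty. Every elementary formula
of the stage survives to that label, and every other formula is decomposed on
the way. This gives (a) and (b). It also gives (c), by TRANSITION, except
at the copies of $\Delta_n$ in the LOOP case. There the formula lies in
$\Gamma_w\subseteq\Gamma_u$, so TRANSITION at $u$ puts what we need into
$\Delta_{l+1}$, which comes next.

If (d) failed, then (b), (c) and (S3) would put $X\ev$ in every $\Delta_j$
with $j\geq i$. This is impossible in the EMPTY case. In the LOOP case it
gives $X\ev\in\Delta_n$, so $X\ev\in\Gamma_w\subseteq\Gamma_u$. Then
$\goal(\ev)$ occurs in $(u,w]$, that is, in the repeating block. So (d) holds.

Let $\sigma_i$ be the set of atoms in $\Delta_i$. We show by induction on
$|\theta|$ that, for all $i$, $\theta\in\Delta_i$ implies
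$\sigma_{\geq i}\models\theta$. As $\phi\in\Delta_0$, this will finish the
proof. For elementary $\theta$ use (a) and (c). For classical $\theta$ use
(b), (S2) and (S1).

A temporal $\theta$ has an alternative $B\cup\{X\theta\}$ and possibly another
alternative $A$, where the members of $A$ and $B$ are shorter than $\theta$.
Let $j\geq i$ be least with $A\subseteq\Delta_j$, taking $j=\infty$ if there
is no such $j$ or no $A$. By (b) and (c), $B\cup\{X\theta\}\subseteq\Delta_k$
whenever $i\leq k<j$. By the induction hypothesis, $B$ is true at all these
times $k$.

If $j$ is finite, then $A$ is true at time $j$. So (S1) makes $\theta$ true at
times $j,j-1,\dots,i$ in turn. If $j=\infty$, then by (d) $\theta$ is not an
eventuality. It is therefore $\neg(\alpha U\beta)$, $\neg F\beta$ or
$G\alpha$, and $B$ is $\{\neg\beta\}$, $\{\neg\beta\}$ or $\{\alpha\}$
respectively. As $B$ is true at all times from $i$ on, $\theta$ is true at
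time $i$.
\end{proof}

\section{Proof of Completeness}
\label{sec:complete}

We first note that an unfulfilled eventuality stays in the label.

\begin{lemma}[Persistence]
\label{lem:persist}
Let $x\leq y$ be poised. If $X\ev\in\Gamma_x$ is an $X$-eventuality that is
not fulfilled in $(x,y]$, then $X\ev\in\Gamma_y$.
\end{lemma}

\begin{proof}
Every label from $x$ to $y$ contains $\ev$ or $X\ev$. This is because
TRANSITION turns $X\ev$ into $\ev$, and a decomposition of $\ev$ that does not
fulfil it restores $X\ev$, by (S3). No other step removes either formula. A
poised label cannot contain $\ev$.
\end{proof}

For a satisfiable label $\Gamma$ containing an $X$-eventuality $X\ev$, define
the \emph{distance}
\[
d(\Gamma,\ev)=\min\{\,k\geq 1 \mid
\sigma\models\Gamma \text{ and } \sigma_{\geq k}\models\goal(\ev)
\text{ for some word }\sigma\,\}.
\]
The set is non-empty, since any word satisfying $X\ev$ satisfies $\goal(\ev)$
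at some positive time. Call a node \emph{good} if it is poised and its label
is satisfiable.

\begin{lemma}[One step]
\label{lem:step}
Let $T$ be a finished tableau, with no tick, for a satisfiable formula.
\begin{enumerate}
\item On some branch the first poised node exists and is good.
\item If a good node $v$ has a child, then on some branch through $v$ the next
poised node $v'$ exists and is good. Given an $X$-eventuality
$X\ev\in\Gamma_v$, we can choose $v'$ so that either $\ev$ is fulfilled in
$(v,v']$ or $d(\Gamma_{v'},\ev)<d(\Gamma_v,\ev)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a node $x$ and a word $\tau\models\Gamma_x$, we can \emph{follow} $\tau$
down from $x$: at each decomposition take the first alternative that is true
on $\tau$. By (S1) there is one, and the label stays true on $\tau$. So no
static rule crosses our path. As $T$ is finite, finished and without ticks, we
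reach a poised node, and its label is true on $\tau$. Doing this from the root
proves part 1.

For part 2, take $\sigma\models\Gamma_v$. The label of the child of $v$ is
true on $\sigma_{\geq 1}$, and we follow $\sigma_{\geq 1}$ from that child to
$v'$. If $X\ev$ is given, choose $\sigma$ to attain $k=d(\Gamma_v,\ev)$. The
child contains $\ev$, which must be decomposed before we reach $v'$. If $k=1$,
then $\goal(\ev)$ is true on $\sigma_{\geq 1}$, so by (S3) this decomposition
fulfils $\ev$. If $k>1$ and $\ev$ is not fulfilled in $(v,v']$, then
$X\ev\in\Gamma_{v'}$ by Lemma~\ref{lem:persist}, and $\sigma_{\geq 1}$ shows
that $d(\Gamma_{v'},\ev)\leq k-1$.
\end{proof}

A \emph{request} on a branch is a pair $(t,\ev)$, where $t$ is a poised node
of the branch and $X\ev\in\Gamma_t$ is an $X$-eventuality. It is \emph{open}
at a node $v\geq t$ if $\ev$ is not fulfilled in $(t,v]$. Order the requests
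by $t$, ancestors first, breaking ties by a fixed order on formulas. The
\emph{target} of a poised node $v$ is the first request open at $v$, if there
is one. It depends only on the branch down to $v$. If it is $(t,\ev)$, then
$X\ev\in\Gamma_v$ by Lemma~\ref{lem:persist}.

\begin{lemma}[Completeness]
\label{lem:complete}
If $\phi$ is satisfiable, then every finished tableau for $\phi$ is
successful.
\end{lemma}

\begin{proof}
Suppose that a finished tableau for $\phi$ has no tick. Descend from good node
to good node by Lemma~\ref{lem:step}, using at each node the eventuality of
its target, if it has one. The tableau is finite, so we stop at a poised leaf
$w$, which must be crossed by PRUNE or \prunez. Let $v<w$ be as in that rule,
and let $\Gamma=\Gamma_v=\Gamma_w$.

We claim that $v$ has a target $(t,\ev)$, and that $\ev$ is not fulfilled in
$(v,w]$.

[\prunez] As $\Gamma$ contains an $X$-eventuality, a request is made at $v$,
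and it is open at $v$. So $v$ has a target $(t,\ev)$. Since $X\ev\in\Gamma$,
the rule says that $\ev$ is not fulfilled in $(v,w]$.

[PRUNE] Let $u<v$ be the third node in the rule. As $v$ has a child, LOOP did
not apply at $v$, so some request made at $u$ is open at $v$. Hence $v$ has a
target $(t,\ev)$ with $t\leq u$, and so $\ev$ is not fulfilled in $(u,v]$.
Since $X\ev\in\Gamma$, the rule says that $\ev$ is not fulfilled in $(v,w]$
either.

This proves the claim. So $(t,\ev)$ is open at every poised node from $v$ to
$w$. It is the target at each of them, since new requests come after it and
fulfilled requests never reopen. By Lemma~\ref{lem:step}, the distance to
$\ev$ falls at every step from $v$ to $w$. Thus
\[
d(\Gamma,\ev)=d(\Gamma_w,\ev)<d(\Gamma_v,\ev)=d(\Gamma,\ev),
\]
a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Comparisons with the Earlier Proofs}
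\label{sec:compare}

\subsection{Example}

The order of service matters. Take the formula $\mathrm{foo}_2$ of
\cite{Rey16a}:
\[
a\wedge G(a\leftrightarrow X\neg a)\wedge GFb_1\wedge GFb_2\wedge
G(b_1\rightarrow\neg a)\wedge G(b_2\rightarrow\neg a)\wedge
G\neg(b_1\wedge b_2).
\]
The atoms $b_1$ and $b_2$ can hold only at odd times, and never together. At
even times there is just one satisfiable poised label $\Gamma$, and it
contains both $XFb_1$ and $XFb_2$.

Suppose we make $b_1$ true at time 1. At time 2 we are back at $\Gamma$, with
both eventualities at distance 1. If we serve $Fb_1$ again, the branch is
crossed by time 4 at the latest, although all its labels are satisfiable. But
the target at time 2 is the request for $Fb_2$ made at time 0. Serving it
makes $b_2$ true at time 3, and LOOP ticks the branch at time 4.

\subsection{Comparisons}

Unlike the proof in \cite{Rey16a}, ours never moves up the tree. There is no
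infinite walk to analyse, and no need to track which fulfilments survive later
jumps.

The proof in \cite{GGMR18} also descends only once, but it first optimises a
whole infinite pre-model. It needs the correspondence between models,
pre-models and branches. It needs an existence lemma for greedy pre-models,
because lexicographic order on infinite sequences is not well-founded. It must
then check that removing a segment both preserves being a pre-model and lowers
the pre-model in the order. All of these steps disappear here. We may change
the model at each poised node, so we only ever minimise one natural number,
and no model is cut or spliced. That work also covers richer logics, about
which we make no claim.

Reynolds remarks in \cite{Rey16b} that starting from a shortest lasso model
does not appear to give a simpler proof. The quantity we minimise instead is
the remaining wait of the oldest request.

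\section{Conclusion}
\label{sec:concl}

Completeness of the tree-style LTL tableau comes down to two facts. A pruned
branch has returned to a label while its oldest request was left waiting, and
a shortest route to fulfilling that request never returns to a label.

The proof uses nothing else about pruning. So PRUNE and \prunez\ may be
replaced by a single rule: cross a poised leaf $w$ if some $v<w$ with the same
label has a target that is still open at $w$. The claim in
Lemma~\ref{lem:complete} shows that this condition holds whenever either old
condition does, so termination is preserved. The last paragraph of that proof
gives completeness, and soundness is unaffected.

\end{document}
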